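\documentclass[11pt]{article}
\usepackage[letterpaper,margin=.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Separable cost sharing achieves a constant price of stability in undirected networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The links of a network are paid for once and benefit everyone who travels on them. Users who choose their own routes may therefore settle on a network that is far more expensive than the one a planner would build. A planner can influence these choices by deciding how the cost of each link is divided among its users. We study the model of Chen, Roughgarden and Valiant, in which each player connects her own pair of terminals in an undirected graph. The best proved bound on the price of stability for $k$ players is $O((\log\log k)^2)$. We show that every instance has a budget-balanced, separable protocol with an exact pure Nash equilibrium that costs at most a constant times the optimal Steiner forest. A constant bound was asserted without proof in 2018, on the basis of a greedy forest and a priority rule. We show that the greedy forest need not be an equilibrium of any protocol and that all priority rules can lose a logarithmic factor. Our construction instead finances the network one group of players at a time. Thus exact stability is compatible with approximate efficiency, without any outside subsidy.
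\end{abstract}

Roads, pipelines and communication links are built at a fixed cost and then shared. An efficient network asks many users to take detours so that they can use the same links. Each user will accept a detour only if her part of the bill is no greater than the price of an alternative route. Whether a cheap network can be sustained therefore depends on how the bill is divided.

A standard measure of this tension is the \emph{price of stability}, the ratio between the cost of the cheapest pure Nash equilibrium and the optimal cost. With $k$ players and equal division of each edge, it is $O(\log k)$ (Anshelevich et al., 2008a). In undirected graphs it is constant for broadcast games (Bil\`o et al., 2013), and a recent preprint proves $O((\log\log k)^2)$ for arbitrary terminal pairs (arXiv:2612.09624, 2026). Chen et al.\ (2010) initiated the study of \emph{separable} protocols, in which a planner designs the division of each edge, subject to the shares depending only on who uses that edge. When all players have a common terminal, such a protocol can sustain the optimum (Anshelevich et al., 2008b; Chen et al., 2010). For arbitrary pairs, Harks et al.\ (2017) highlighted the price of stability as an open problem and proved a lower bound of $15/14$.

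The arXiv preprint of Harks et al.\ (2018) states, as a proposition without proof, that a constant bound can be reached in polynomial time. It attributes this to the greedy algorithm of Gupta and Kumar (2015), combined with the Prim-Sharing rule of Chen et al.\ (2010). Our case study shows that neither the greedy forest nor any priority rule such as Prim-Sharing gives the bound. We know of no earlier proof of a constant bound, with or without a limit on running time.

We approach the problem through three questions. Which payments leave a player with no reason to change her route? Can some group of players always finance its own routes at a cost proportional to the progress it makes? And why do simpler rules fail? We answer the first with a Lipschitz condition, the second with a network flow process on a locally optimal tree, and the third with two examples. We find that the price of stability is bounded by an absolute constant.

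\section*{Cost shares for shared networks}

\paragraph{Game structure}
An instance is a connected undirected graph $G$ with edge costs $c_e\ge0$ and $k$ players. Player $i$ chooses a path between her terminals $s_i$ and $t_i$. The cost of a profile is the total cost of the edges used, and $\mathrm{OPT}$ is the minimum of this cost. A separable protocol specifies, for each edge $e$ and each nonempty set of users of $e$, nonnegative shares for those users that sum to $c_e$. The protocol may depend on the instance, and the resulting game must have a pure Nash equilibrium. Each player minimizes the sum of her shares. We write $d$ for shortest-path distance, $c(F)$ for the cost of an edge set, and $|A|$ for the cost, or length, of a path.

\paragraph{Self-financing routes}
Give each player in a set $S$ a walk between her terminals and a nonnegative payment on each step. We call these routes \emph{self-financing} if
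\begin{enumerate}
\item[(i)] every edge $e$ that is traversed receives at least $c_e$ in total, and
\item[(ii)] between any two points $x,y$ of her walk, a player pays at most $d(x,y)$.
\end{enumerate}
Self-financing routes for all players yield an equilibrium of a separable protocol. They can also be built in stages, by contracting the edges of one group before routing the next (Supplementary Material Section~\ref{s:routes}).

\paragraph{Game equilibrium}
Our main result is as follows.

\begin{theorem}\label{main}
Every instance has a separable protocol with a pure Nash equilibrium of cost at most $10^{25}\,\mathrm{OPT}$. For integer costs, a protocol and an equilibrium within twice this bound can be found in time polynomial in the size of $G$, in $k$ and in the largest cost.
\end{theorem}

\section*{Financing one group at a time}

\paragraph{Plans}
We measure progress with a version of the rent-or-buy objective (see Kumar et al., 2002). Let $B=10^7$. A \emph{plan} is a finite list of trees in $G$, which may overlap or be single vertices. It assigns each player $i$ to one tree and gives her two vertices $\bar s_i,\bar t_i$ of that tree, called her \emph{feet}. Her \emph{rent} and the \emph{value} of the plan are
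\[
r_i=d(s_i,\bar s_i)+d(t_i,\bar t_i),\qquad V=2B\sum_T c(T)+\sum_i r_i .
\]

\begin{proposition}\label{step}
Suppose that all edge costs are positive, that there is at least one player, and that a plan of value $V$ is given. Then some nonempty set $S$ of players has self-financing routes, with edge set $F$, such that the remaining players have a plan of value $V'$ in the contracted graph $G/F$ and
\[
c(F)\le 5\cdot10^{17}\,(V-V').
\]
\end{proposition}

The first claim of Theorem~\ref{main} follows. Contract the edges of cost zero. An optimal forest is a plan of value $2B\cdot\mathrm{OPT}$. Apply the proposition until no players remain. Values are nonnegative, so the total cost is at most $5\cdot10^{17}\cdot2B\cdot\mathrm{OPT}=10^{25}\,\mathrm{OPT}$.

\paragraph{Choice of the group}
After local improvements, a tree of the plan consists of far fewer segments than it has players, and no segment has a cheap bypass. This suggests asking each player for a small part of one segment. The difficulty is that she also pays in full for her own access to the tree, so even a tiny share may lead her to join the tree somewhere else. She can do this at both ends of her route, and the two changes may cross.

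We prevent this by splitting every route into two \emph{legs}, each of which stays away from the terminal of the other. If the route contains a long segment, we split it there. Otherwise we give one end a shared access path to the \emph{first} nearby vertex in a preorder of the tree. Entry points then move in only one direction along each leg. A maximum flow either finds suitable payments or tells us which entry points to advance. Some players are set aside for later groups, and a count shows that not all of them are. Supplementary Material Sections~\ref{s:plans}--\ref{s:outcomes} give the proof.

\section*{Greedy forest and priority rule case study}

\paragraph{The greedy forest}
The algorithm of Gupta and Kumar (2015) repeatedly joins the two closest active clusters of terminals, where a cluster is active if it contains exactly one terminal of some player. Take the path $s_1,s_2,t_1,t_2$ with edges of cost $4$, and add edges $s_1t_1$ and $s_2t_2$ of cost $5$. Every proper subpath is active, so the algorithm buys the whole path at cost $12$. Under any protocol, each player can connect for at most $5$. The greedy forest is therefore not an equilibrium of any protocol.

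\paragraph{Priority rules}
Prim-Sharing orders the players and charges each edge entirely to its first user. The high-girth construction of Chen et al.\ (2010) defeats every such order. Take a connected cubic graph with $m$ vertices and girth $g=\Omega(\log m)$ (Erd\H{o}s and Sachs, 1963), and give the edges of a spanning tree cost $1$. More than $m/2$ edges remain, and they form a graph of maximum degree at most two. They therefore contain a matching with at least $m/6$ edges. Give each matching edge cost $g/4$, make its ends the terminals of a player, and delete the other non-tree edges.

Any route other than a player's own edge closes a cycle with that edge, so it contains at least $g/2$ tree edges. By induction along the order, each player would pay for all of these tree edges, and so she takes her own edge in every equilibrium. The cost is at least $mg/24$, whereas $\mathrm{OPT}<m$. Every priority rule thus has price of stability $\Omega(\log k)$ on this instance.

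\section*{Discussion}

A planner who can tailor cost shares to an undirected network loses only a constant factor by requiring exact stability and exact budget balance on every edge. The case study shows that it is not enough to let players connect one after another. In our construction the members of a group rely on each other's payments, and only the groups are ordered.

The result has limitations. We have not optimized the constant, and it is very far from the lower bound of $15/14$. Our algorithm is pseudo-polynomial, so we do not establish the polynomial running time asserted by Harks et al.\ (2018) for costs written in binary. The equilibrium network may contain cycles, and the game may also have expensive equilibria. Finally, the proof uses symmetric distances and two terminals per player, so it does not address directed networks or larger terminal sets.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
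Agrawal, A., Klein, P., and Ravi, R. (1995). When trees collide: An approximation algorithm for the generalized Steiner problem on networks. \emph{SIAM Journal on Computing}, 24(3).

Anshelevich, E., Dasgupta, A., Kleinberg, J., Tardos, \'E., Wexler, T., and Roughgarden, T. (2008a). The price of stability for network design with fair cost allocation. \emph{SIAM Journal on Computing}, 38(4).

Anshelevich, E., Dasgupta, A., Tardos, \'E., and Wexler, T. (2008b). Near-optimal network design with selfish agents. \emph{Theory of Computing}, 4.

arXiv:2612.09624 (2026). Random group rerouting in network-design games. Preprint.

Bil\`o, V., Flammini, M., and Moscardelli, L. (2013). The price of stability for undirected broadcast network design with fair cost allocation is constant. In \emph{FOCS}.

Chen, H.-L., Roughgarden, T., and Valiant, G. (2010). Designing network protocols for good equilibria. \emph{SIAM Journal on Computing}, 39(5).

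Erd\H{o}s, P. and Sachs, H. (1963). Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss.\ Z.\ Univ.\ Halle, Math.-Nat.}, 12.

Gupta, A. and Kumar, A. (2015). Greedy algorithms for Steiner forest. In \emph{STOC}.

Harks, T., Hoefer, M., Huber, A., and Surek, M. (2018). Efficient black-box reductions for separable cost sharing. arXiv:1802.10351.

Harks, T., Huber, A., and Surek, M. (2017). A characterization of undirected graphs admitting optimal cost shares. arXiv:1704.01983.

Kumar, A., Gupta, A., and Roughgarden, T. (2002). A constant-factor approximation algorithm for the multicommodity rent-or-buy problem. In \emph{FOCS}.
\par\endgroup

\newpage
\begin{center}\Large\textit{Supplementary Material}\end{center}

\section{Self-financing routes}\label{s:routes}

\paragraph{Removing loops}
By (ii), a closed subwalk carries no payment. Deleting it preserves (i) and (ii). Every traversed edge of positive cost carries a positive payment, so it remains in use. We may therefore turn the walks into simple paths without changing the set of used edges of positive cost.

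\paragraph{Combining groups}
Suppose $S$ has self-financing routes with edge set $F$, and the other players have self-financing routes in $G/F$. Lift the latter to $G$ by inserting edges of $F$ with payment zero. Condition (i) holds, and (ii) holds because contraction does not increase distances. The same argument permits the contraction of edges of cost zero. We allow parallel edges throughout.

\paragraph{The protocol}
Suppose all players have self-financing simple paths. Lower the payments until each used edge is paid exactly. We use the protocol of Harks et al.\ (2017). If an edge has exactly its intended users, they make the given payments. Otherwise the unintended user of least index pays in full, or, if there is none, the user of least index does.

Let $P$ be the path of player $i$, and let $\psi(v)$ be her payment from $s_i$ to $v\in P$. Cut any alternative path at its vertices on $P$. A part from $x$ to $y$ is either an edge of $P$, which costs her $|\psi(x)-\psi(y)|$, or contains no edge of $P$, in which case it costs her at least $d(x,y)\ge|\psi(x)-\psi(y)|$. The alternative thus costs at least $\psi(t_i)$, and the profile is a pure Nash equilibrium.

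\section{Plans}\label{s:plans}

We now prove Proposition~\ref{step}. Feet are counted with multiplicity, and $T[x,y]$ is the path from $x$ to $y$ in a tree $T$. A connected subgraph may stand in for a tree of a plan, since passing to a spanning tree does not raise the value.

\subsection{Local improvements}

A path in $T$ is \emph{bare} if its interior vertices have degree two and carry at most $B$ feet in total. Apply the following moves for as long as possible. The second adapts the path exchange of Anshelevich et al.\ (2008b).
\begin{itemize}
\item If a leaf carries fewer than $2B$ feet, delete it and move its feet to its neighbor.
\item If $T[x,y]$ contains a bare path $A$ with $|A|>2d(x,y)$, delete the edges and interior of $A$, move its interior feet to an end of $A$, and add a shortest $x$--$y$ path.
\end{itemize}
The first move lowers the value. The second preserves connectivity and changes the value by at most $-2B|A|+B|A|+2Bd(x,y)<0$. There are finitely many plans with a given number of trees, so we may assume that neither move applies.

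Fix a tree $T$ with $n\ge1$ players. From now on we consider only these players. Call every vertex of $T$ of degree other than two a \emph{breakpoint}. Walk along each path between consecutive such vertices, and make a vertex a further breakpoint whenever the number of feet passed since the last breakpoint, including its own, exceeds $B$. The breakpoints cut $T$ into bare paths, called \emph{segments}. There are at most $n/B$ leaves, hence at most $2n/B$ paths of the first kind, and there are at most $2n/B$ further breakpoints. The number of segments is therefore
\begin{equation}\label{count}
N\le4n/B .
\end{equation}
Since the second move does not apply, for all vertices $x,y$ of $T$ and all segments $A$,
\begin{equation}\label{bypass}
|A\cap T[x,y]|\le2d(x,y).
\end{equation}

If $T[\bar s_i,\bar t_i]$ contains a breakpoint, let $u_i$ and $w_i$ be the first and last ones, and call $T[\bar s_i,u_i]$ and $T[w_i,\bar t_i]$ the \emph{stubs} of player $i$. Otherwise her only stub is $T[\bar s_i,\bar t_i]$. Let $\rho_i$ be $r_i$ plus the lengths of her stubs.

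\subsection{Value of serving a group}

\begin{lemma}\label{drop}
Let $S$ be a set of players of $T$, and let $F$ be an edge set that connects each of their pairs. The remaining players of the instance have a plan in $G/F$ of value $V-\Delta$, where
\[
2B\,c(F\cap T)\le\Delta\qquad\text{and}\qquad\sum_{i\in S}\rho_i\le(1+4B^2)\Delta .
\]
\end{lemma}

\begin{proof}
We take the better of two plans. Put $r=\sum_{i\in S}r_i$. The first plan removes $S$ and contracts $F$. It shows that $\Delta\ge r+2B\,c(F\cap T)$.

For the second plan, cut the segments at all feet into \emph{atoms}. A stub of positive length lies in one segment and ends at a foot of its player in the interior of that segment. So a segment contains at most $B$ such stubs, and each has at most $B$ atoms. In each segment choose the longest atom that lies in a stub of a player of $S$, if there is one. Let $\mathcal A$ be the set of chosen atoms. The stubs of $S$ have total length at most $B^2c(\mathcal A)$.

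Form $T^+$ by adding to $T$ a link $\bar s_i\bar t_i$ for each $i\in S$, and regard each atom as one edge. The subsets of $\mathcal A$ whose deletion leaves $T^+$ connected are the independent sets of a cographic matroid. We claim that a set $\mathcal A_0\subseteq\mathcal A$ of $j\ge1$ atoms has rank at least $j/4$.

Deleting $\mathcal A_0$ splits $T$ into parts, which are the nodes of a tree with edge set $\mathcal A_0$. Let $W$ be the set of parts that have a link to another part. The rank of $\mathcal A_0$ is the number of parts minus the number of components they form under the links, so it is at least $\#W/2$. Each atom of $\mathcal A_0$ separates the feet of the player from whose stub it was chosen. No other chosen atom lies between it and the foot of that stub. Hence the atom has a member of $W$ on each side and is incident to a member of $W$. Root the tree of parts in $W$. At most $\#W$ atoms have their lower end in $W$. Every other atom has its upper end in $W$, and we map it to a highest member of $W$ below it. This map is injective, because the atom is the first edge down from the nearest proper ancestor in $W$ of its image. Thus $j\le2\,\#W$, which proves the claim.

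The matroid greedy algorithm, in order of decreasing length, keeps at least a quarter of every prefix. It gives an independent set $\mathcal A'$ with $c(\mathcal A')\ge c(\mathcal A)/4$. Delete $\mathcal A'$ from $T$, add shortest paths from the terminals of $S$ to their feet, remove $S$, and contract $F$. The added paths realize the links. The resulting subgraph is connected and contains all remaining feet of $T$. Therefore $\Delta\ge r-2Br+2B\,c(\mathcal A')$. Since $r\le\Delta$, we get $c(\mathcal A')\le\Delta$, and so $\sum_{i\in S}\rho_i\le r+4B^2\Delta\le(1+4B^2)\Delta$.
\end{proof}

It now suffices to find a nonempty $S$ with self-financing routes such that
\begin{equation}\label{goal}
c(F)\le1000\sum_{i\in S}\rho_i+2000\,c(F\cap T),
\end{equation}
because Lemma~\ref{drop} bounds the right side by $5\cdot10^{17}\Delta$. If some player has $d(s_i,t_i)\le1000\rho_i$, she pays for a shortest path alone and we are done. So assume that every player of $T$ has
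\begin{equation}\label{far}
d(s_i,t_i)>1000\rho_i .
\end{equation}
Then $u_i$ and $w_i$ exist and are distinct, and $d(s_i,u_i)+d(t_i,w_i)\le\rho_i$.

\section{Legs}\label{s:legs}

Subdivide edges so that the midpoint of every segment is a vertex. Inequality~\eqref{bypass} still holds. Indeed, a shortest path between distinct $x,y\in T$ runs along $T$ to its first original vertex $x'$, and along $T$ from its last original vertex $y'$. Hence $|A\cap T[x,y]|\le d(x,x')+2d(x',y')+d(y',y)\le2d(x,y)$. The subdivision can be undone at the end, since a simple path between original vertices uses both parts of a subdivided edge or neither.

We give each player two directed paths with a common final vertex. These \emph{legs} belong to $s_i$ and $t_i$, respectively.

\paragraph{Case 1: $T[u_i,w_i]$ contains a segment of length at least $32\rho_i$}
Let $m_i$ be the midpoint of a longest segment on this path. The legs are $T[u_i,m_i]$ and $T[w_i,m_i]$.

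\paragraph{Case 2: all segments of $T[u_i,w_i]$ are shorter than $32\rho_i$}
The \emph{scale} of the player is the number $\sigma=2^j$, $j\in\mathbb Z$, with $\rho_i\le\sigma<2\rho_i$. By~\eqref{far}, $d(s_i,t_i)>500\sigma$. For each scale, choose a maximal set of terminals of players of that scale with pairwise distances above $4\sigma$. Call them \emph{hubs}, regarding hubs of different scales as distinct. Assign each such terminal to a hub of its scale within distance $4\sigma$.

Root $T$ and fix a preorder. The \emph{anchor} $a(h)$ of a hub $h$ of scale $\sigma$ is the first vertex of $T$ within distance $32\sigma$ of $h$. It exists because $h$ is within $\sigma$ of a foot. Fix a shortest path from $h$ to $a(h)$, called the \emph{spur} of $h$.

Let $h$ and $h'$ be the hubs of $s_i$ and $t_i$. Their anchors differ, since $d(s_i,t_i)>72\sigma$. Name the terminals so that $a(h)$ precedes $a(h')$. The leg of $s_i$ is $T[a(h),a(h')]$, and the leg of $t_i$ is the spur of $h'$. Any vertex $x\ne a(h')$ of the first leg is $a(h)$, an ancestor of $a(h)$, or a proper ancestor of $a(h')$. It therefore precedes $a(h')$, and so
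\begin{equation}\label{clean}
d(h',x)>32\sigma .
\end{equation}

\paragraph{Pieces}
Cut $T$ at all breakpoints, midpoints and anchors. A \emph{piece} is one of the resulting paths with one of its two orientations, or a spur of positive length. Each piece has its own copies of its edges, which we call \emph{slots}. Every leg is a concatenation of distinct whole pieces. Between vertices $x,y$ of a leg, the part in any one piece has length at most $2d(x,y)$. This follows from~\eqref{bypass} on $T$, and spurs are shortest paths.

To count the hubs, view edges as intervals. The balls of radius $2\sigma$ around the hubs of scale $\sigma$ are disjoint. Each hub is a terminal of a player $i$ of that scale. Her path $T[u_i,w_i]$ has one end within $\sigma$ of the hub and leaves the ball. So the ball contains length at least $\sigma$ from segments shorter than $32\sigma$. The total number $H$ of hubs thus satisfies
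\[
H\le\sum_{\text{segments }A}|A|\sum_{\sigma>|A|/32}\frac1\sigma\le64N .
\]
By~\eqref{count}, the number of pieces is at most
\begin{equation}\label{pieces}
2(2N+H)+H\le196N\le784\,n/B .
\end{equation}

\section{Adjustment process}\label{s:process}

\subsection{State}

For a vertex $v$ on a leg with terminal $z$, let
\[
\phi(v)=\min\{d(z,v'):v'\text{ is at or after }v\text{ on the leg}\}.
\]
This function is nondecreasing along the leg and rises by at most $c_f$ across a slot $f$. The leg has an \emph{entry point} $p$, which starts at its first vertex $v_0$ and only moves forward. Whenever the entry point is placed at a vertex $v$, including at the start, we move it at once to a vertex that attains $\phi(v)$. This leaves $\phi$ unchanged and ensures that $\phi(p)=d(z,p)$.

Players may be \emph{dismissed}, which removes both of their legs. A remaining leg \emph{uses} the slots after its entry point. Its \emph{slack} at a vertex $v$ at or after $p$ is $\phi(v)-\phi(p)$. It is \emph{solvent} for a piece $Q$ if it uses all of $Q$ and its slack at the start of $Q$ is at least $|Q|$. A leg that is not solvent for $Q$ never becomes so.

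We record each rise of $\phi(p)$ as nonnegative \emph{charges} $q_{\ell f}$ on slots $f$ that the leg $\ell$ has passed, so that $\phi(p)-\phi(v_0)=\sum_f q_{\ell f}$. The \emph{wear} of $\ell$ is $\sum_f q_{\ell f}/|Q(f)|$, where $Q(f)$ is the piece of $f$. Initially all charges are zero and all pieces are unmarked.

\subsection{Rules}

Let $\lambda=100$. Repeatedly apply the first applicable rule.

\paragraph{Rule 1}
If a remaining leg has wear at least $1/32$, dismiss its player.

\paragraph{Rule 2}
If there are $j\ge1$ unmarked pieces such that fewer than $\lambda j$ legs are solvent for at least one of them, dismiss the players of those legs and mark the pieces. Thus no remaining leg is ever solvent for a marked piece.

\paragraph{Rule 3}
Suppose a slot of a marked piece has between $1$ and $\lambda$ users. A user of a slot uses all later slots of its piece, so the first used slot $f$ of this piece also has at most $\lambda$ users. If some users of $f$ have entry points strictly before the start of the piece, dismiss their players. Otherwise all users of $f$ enter at the start of $f$. Advance them across $f$, and charge each rise of $\phi$ to $f$.

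\paragraph{Rule 4}
Build a flow network with a node $(\ell,f)$ for each leg $\ell$ and each slot $f$ it uses, and a node $f$ for each used slot of a marked piece. The arcs are as follows.
\begin{center}
\begin{tabular}{l|l}
Arc & Capacity\\\hline
source to $(\ell,f)$ & the rise of $\phi$ across $f$ on $\ell$\\
$(\ell,f)$ to $(\ell,f')$, where $f'$ is the next slot of $\ell$ & $\infty$\\
$(\ell,f)$ to $f$, if $f$ is in a marked piece & $c_f$\\
$f$ to sink & $\lambda c_f$
\end{tabular}
\end{center}
Take a maximum flow. If it saturates all arcs into the sink, stop. Otherwise let $U$ be the set of nodes that can reach the sink in the residual network, and let $Y\ne\emptyset$ be the set of slot nodes in $U$. Arcs entering $U$ are saturated, and arcs leaving $U$ carry no flow.

For each leg $\ell$, the nodes $(\ell,f)$ in $U$ form an initial stretch of its used slots, possibly empty. The source sends into this stretch exactly the rise of $\phi$ along it. All of this flow leaves on arcs $(\ell,f)\to f$ with $f\in Y$. Advance the entry point to the end of the stretch, and record these flows as charges.

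A leg that still uses a slot $f\in Y$ has $(\ell,f)\notin U$, so it sent $c_f$ to $f$. Hence every slot of $Y$ now has at most $\lambda$ users. Each had more than $\lambda$ users before, because Rule 3 did not apply, so some entry point has moved.

\subsection{Survival}

Every application dismisses a player, marks a piece or advances an entry point. The process therefore stops. Let $S$ be the set of remaining players.

Rule 3 charges a slot at most once, by at most $\lambda c_f$, and leaves it unused. Rule 4 charges a slot by at most $\lambda c_f$ and leaves it with at most $\lambda$ users. By the next time Rule 4 is reached, that slot is unused. Counting dismissed legs as well, we obtain
\begin{equation}\label{charge}
\sum_\ell q_{\ell f}\le2\lambda c_f\qquad\text{for every slot }f.
\end{equation}
The total wear is thus at most $2\lambda$ per piece, so Rule 1 dismisses at most $64\lambda$ players per piece. Rule 2 dismisses at most $\lambda$ players per piece. So does Rule 3, because after its dismissal no user of that piece ever enters strictly before its start. By~\eqref{pieces}, at most $66\lambda\cdot784\,n/B<n$ players are dismissed. Hence $S$ is nonempty.

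\section{Outcomes}\label{s:outcomes}

\subsection{Routes and payments}

A player in $S$ follows a shortest path from $s_i$ to the entry point of its leg, and then follows that leg to its end. She continues backward along her other leg to its entry point, and takes a shortest path to $t_i$. She pays in full on the two shortest paths, which we call her \emph{access paths}.

On a slot $f$ of a marked piece, leg $\ell$ pays $1/\lambda$ times the final flow on $(\ell,f)\to f$. Since Rule 2 does not apply, Hall's theorem assigns $\lambda$ solvent legs to each unmarked piece, with no leg assigned twice. Each of them pays $c_f/\lambda$ on every slot $f$ of that piece. All other payments are zero. Every used slot is paid in full, so condition (i) holds.

\subsection{Incentives}

Fix a player in $S$ and omit her index. Let $\alpha_s$ and $\alpha_t$ be the lengths of her access paths. The points on legs considered below lie at or after the entry points.

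\paragraph{A terminal and its own leg}
By flow conservation, the flow payments between the entry point and $v$ total at most $1/\lambda$ times the slack at $v$. By solvency, the same bound holds for the payments on the assigned piece. The payment from the terminal $z$ to $v$ is therefore at most
\begin{equation}\label{own}
\phi(p)+\bigl(\phi(v)-\phi(p)\bigr)\le d(z,v).
\end{equation}

\paragraph{Two points on one leg}
Let $b$ be the largest length of a part of the leg between $x$ and $y$ that lies in one piece. The leg pays at most $c_f/\lambda$ on each slot. So it pays at most $b/\lambda$ on each of the two partial pieces at the ends, on its assigned piece, and on the last whole marked piece $Q$ between $x$ and $y$. All its other payments between $x$ and $y$ are flow payments before $Q$. These total less than $|Q|/\lambda\le b/\lambda$, because the leg is not solvent for $Q$. The payment between $x$ and $y$ is thus at most
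\begin{equation}\label{thin}
5b/\lambda=b/20\le d(x,y)/10 .
\end{equation}

\paragraph{Points on different legs}
Let $x$ be on the leg of $s$ and $y$ on the leg of $t$. We claim that
\begin{equation}\label{cross}
\text{the payment between $x$ and $y$ is at most }d(x,y)/3 .
\end{equation}
In Case 1 the route between them is $T[x,y]$. By~\eqref{bypass} and the bound $b/20$ in~\eqref{thin}, each leg contributes at most $d(x,y)/10$. In Case 2, put $a=a(h')$. If $x=a$, use~\eqref{thin}. Otherwise~\eqref{clean} gives $d(h',x)>d(h',a)=d(h',y)+d(y,a)$. Hence $d(y,a)\le d(x,y)$ and $d(x,a)\le2d(x,y)$. By~\eqref{thin}, the payment is at most $3d(x,y)/10$.

\paragraph{Access paths are short}
We claim that
\begin{equation}\label{sep}
d(s,y)\ge2\alpha_s,\qquad d(t,x)\ge2\alpha_t,\qquad d(s,t)\ge2(\alpha_s+\alpha_t)
\end{equation}
for all $y$ on the leg of $t$ and all $x$ on the leg of $s$, other than their common end. Since the wear of a remaining leg is below $1/32$, its access path has length at most $d(z,v_0)$ plus $1/32$ of the length of its longest piece.

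In Case 1, let $L\ge32\rho$ be the length of the longest segment of $T[u,w]$. Then $\alpha_s,\alpha_t\le L/16$. The path $T[u,y]$ contains half of that segment, so~\eqref{bypass} gives $d(s,y)\ge L/4-L/32>L/8$. The same holds for $d(t,x)$. Likewise $d(s,t)\ge L/2-L/32>L/4$.

In Case 2, put $D=d(s,t)>500\sigma$. We have $\alpha_t\le4\sigma+\sigma$, while $d(t,x)>28\sigma$ by~\eqref{clean}. Each anchor is within $36\sigma$ of the corresponding terminal. So the pieces on the leg of $s$ have length at most $2(D+72\sigma)$, and
\[
\alpha_s\le36\sigma+(D+72\sigma)/16<D/6 .
\]
Finally, $d(s,y)\ge D-36\sigma>D/3$ and $\alpha_s+\alpha_t<D/2$. This proves~\eqref{sep}.

\paragraph{Synthesis}
Let $y$ be on the leg of $t$. If it is the common end, \eqref{own} applies. Otherwise, by~\eqref{cross} and~\eqref{sep}, the payment from $s$ to $y$ is at most
\[
\alpha_s+\frac{\alpha_s+d(s,y)}3\le d(s,y).
\]
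The same argument applies from $t$. The payment from $s$ to $t$ is at most
\[
\alpha_s+\alpha_t+\frac{\alpha_s+\alpha_t+d(s,t)}3\le d(s,t).
\]
So (ii) holds for all pairs among the terminals and the points on the legs. It is immediate within one access path. If $x$ is on the access path of $s$ and (ii) holds for $s$ and a later point $y$, then the payment from $x$ to $y$ is at most $d(s,y)-d(s,x)\le d(x,y)$. Applying this at each end gives (ii) for all pairs. The routes are self-financing.

\subsection{Cost}

Let $F$ be the edge set of the routes, and let $C\le c(F\cap T)$ be the cost of the edges used by the legs that lie in $T$. Consider such a leg $\ell$. Put $\delta=d(z,v_0)$ and $\gamma=\phi(p)-\phi(v_0)$. Its access path has length at most $\delta+\gamma$, so $d(v_0,p)\le2\delta+\gamma$. The part of any piece before $p$ therefore has length at most $4\delta+2\gamma$.

If $\gamma>0$, let $Q$ be a longest piece with a slot before $p$. The bound on wear gives $\gamma\le|Q|/32$. If $|Q|\le16\delta$, then $\gamma\le\delta$. Otherwise $4\delta+2\gamma<|Q|/2$, so $p$ lies inside $Q$ and the leg uses more than half of $Q$. Every other piece with a slot before $p$ then lies wholly before $p$. Hence
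\[
\gamma\le\sum_{f\in Q}q_{\ell f}+\frac{4\delta+2\gamma}{32},\qquad\text{and so}\qquad\gamma\le\delta+2\sum_{f\in Q}q_{\ell f}.
\]
In all cases, the access path has length at most $2\delta$ plus twice the leg's charges on pieces of $T$ that are more than half used. Allowing for both orientations, those pieces have total length at most $4C$. By~\eqref{charge}, the second terms sum to at most $2\cdot2\lambda\cdot4C=1600C$.

In Case 1, the terms $2\delta$ of a player sum to at most $2\rho_i$. In Case 2, her term $2\delta$, her other access path and her spur cost at most $72\sigma+5\sigma+32\sigma\le218\rho_i$. Therefore
\[
c(F)\le218\sum_{i\in S}\rho_i+1601\,c(F\cap T).
\]
This implies~\eqref{goal} and completes the proof of Proposition~\ref{step}.

\subsection{Computation}

Suppose the costs are integers. Start from a $2$-approximate Steiner forest, which can be found in polynomial time (Agrawal et al., 1995). The value of the plan is a nonnegative integer, is initially at most $4B\cdot\mathrm{OPT}$, and never increases. Each local improvement lowers it by at least one and can be found in polynomial time. There are at most $k$ groups. Each needs polynomially many computations of shortest paths, matchings and maximum flows, together with the greedy step of Lemma~\ref{drop}. This proves the second claim of Theorem~\ref{main}.

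\end{document}
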